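\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Zg}{\mathfrak Z_{\mathrm{gen}}}
\newcommand{\bs}{\backslash}

\title{A geometric trace Paley--Wiener theorem for $\GL_n(F)\bs\GL_n(E)$\\ and Bessel identities for unitary base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

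\section{Introduction}

A relative trace formula has a spectral side, made of relative characters, and a geometric side, made of orbital integrals. A trace Paley--Wiener theorem identifies the functions on the spectrum that come from test functions. To use it in a comparison of trace formulas, one must also know how these functions are related to the orbital integrals. We establish this relation for a Galois symmetric space.

Let $E/F$ be a quadratic extension of $p$-adic fields, with no restriction on $p$ or on the ramification. Let $S_n=\GL_n(F)\bs\GL_n(E)$, and let $U(n)$ be the quasi-split unitary group. A tempered generic representation $\sigma$ of $U(n)$ has a Bessel distribution $J_\sigma$. Its base change $BC_n(\sigma)$, stable for odd $n$ and unstable for even $n$, has a relative Bessel distribution $I_\sigma$ on $S_n$. Coutens \cite{Co} proved that the functions $I(\Phi):\sigma\mapsto I_\sigma(\Phi)$, for $\Phi\in\Cc(S_n)$, form the generic Bernstein center $\Zg$ of $U(n)$. The same holds for the functions $J(f)$, by Beuzart-Plessis \cite{BP2}. Thus each $\Phi$ has a spectral transfer $f$, but the proofs do not describe its orbital integrals. Conjecture~1 of \cite{Co} predicts that spectral transfer is equivalent to the matching of all Kloosterman orbital integrals. It is checked there that spectral transfers match at the identity.

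We prove this conjecture for every $n$, after a correction explained below. The relevant orbits on the two sides have a common set of representatives $\cR$. The regular ones correspond to the subset $\cR^\circ$ of antidiagonal matrices. The transfer factor $\Delta$ is $1$ for odd $n$. For $n=2m$ and $x\in\cR^\circ$ it is
\[\Delta(x)=\epsilon^m\,\eta'(x_{n,1}x_{n-1,2}\cdots x_{m+1,m}),\]
where $\eta'$ is the character used to define $BC_n$ and $\epsilon$ is an explicit sign. Our main result (Theorem~\ref{main}) is the following.

\begin{thm}
Let $n\ge2$, and normalize the measures on the orbits suitably.
\begin{enumerate}
\item For $\Phi\in\Cc(S_n)$ and $f\in\Cc(U(n))$, the following are equivalent:
\begin{enumerate}
\item $I_\sigma(\Phi)=J_\sigma(f)$ for all tempered generic $\sigma$;
\item $O(x,\Phi)=\Delta(x)O(x,f)$ for all $x\in\cR^\circ$;
\item $O(x,\Phi)=\Delta(x)O(x,f)$ for all $x\in\cR$.
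\end{enumerate}
\item The map $I$ is an isomorphism from the Whittaker coinvariants of $\Cc(S_n)$ onto $\Zg$.
\item Its inverse is explicit: the regular orbital integrals of $\Phi$ are obtained from $I(\Phi)$ by an integral transform whose kernel is the quotient of a Rankin--Selberg gamma factor by an Asai gamma factor.
\end{enumerate}
\end{thm}

The description of the image in part 2 is the theorem of \cite{Co}. We do not use that theorem, and we obtain a new proof of it. The main new statement is part 1. It says that the abstract Paley--Wiener isomorphism is multiplication by $\Delta$ on orbital integrals, and it contains the Bessel identities for base change from $U(n)$.

The conjecture in \cite{Co} is stated without a transfer factor, and with the generic character of $U(n)$ obtained by restriction from $\GL_n(E)$. We insert a factor $\frac12$ in this character, and we add $\Delta$. Some transfer factor is unavoidable for even $n$, since (a) depends on $\eta'$ and the orbital integrals do not. We do not treat Archimedean fields or fields of positive characteristic.

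This comparison of trace formulas was proposed by Flicker \cite{Fl1,Fl2}. It is a special case of the comparisons of Liu \cite{Liu}, who reviews the work of Ye for $n=2$ and of Jacquet and Mao for $n=3$. For the space of Hermitian matrices, the transfer is due to Jacquet \cite{J2} and the Bessel identities to Feigon, Lapid and Offen \cite{FLO}. A related result over finite fields is in \cite{AM}.

Our proof is local, given the results we quote. It borrows three ideas. That Bessel functions are governed by twisted gamma factors is the principle behind local converse theorems \cite{Ba,Zh}. The comparison of two local trace formulas follows Beuzart-Plessis \cite{BP1,BP2}. The descent to Levi subgroups follows Jacquet \cite{J1,J2}. The new step is to compute the orbital integrals on $S_n$ from the functional equations for $\GL_n\times\GL_{\lfloor n/2\rfloor}$ and for the Asai integral.

The paper is organized as follows. Section~\ref{not} fixes notation, and Section~\ref{prel} states the results that we quote. Section~\ref{gam} expresses the orbital integrals on both spaces through the same gamma factor (Proposition~\ref{key}). Section~\ref{PW} deduces the theorem.

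\section{Notation}\label{not}

\begin{itemize}
\item We write $x\mapsto\bar x$ for the conjugation of $E/F$, $E^1$ for the norm one group, and $q$ for the order of the residue field of $E$. The character $\eta'$ of $E^\times$ extends the quadratic character of $F^\times$ attached to $E/F$. For matrices, $|g|=|\det g|_E$, $|h|_F=|\det h|_F$ and $\eta'(g)=\eta'(\det g)$.
\item Fix a nontrivial character $\psi_F$ of $F$ and $\delta\in E^\times$ with $\bar\delta=-\delta$. Put $\psi_E=\psi_F\circ\mathrm{Tr}_{E/F}$ and $\psi(x)=\psi_E(\delta x)$, so that $\psi(\bar x)=\psi(-x)$. Let $\lambda=\lambda_{E/F}(\psi_F)$ be the Weil index of $\psi_F\circ N_{E/F}$, and let $\epsilon=\eta'(\delta)\lambda^{-1}\in\{\pm1\}$.
\item $G_k=\GL_k(E)$ and $H_k=\GL_k(F)$. The subgroups $N_k,T_k,P_k$ of $G_k$ are the upper unipotent, diagonal and mirabolic ones. A superscript $F$ denotes intersection with $H_k$. For $u\in N_k$, put $\psi(u)=\psi(\sum u_{i,i+1})$.
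\item The $e_j$ are the standard row vectors, $w_k$ is the antidiagonal permutation matrix, and $g^*=w_k\,{}^t\bar g^{-1}w_k$. For a representation $\tau$ of $G_k$, put $\tau^*(g)=\tau(g^*)$ and $\tau_s=\tau|\cdot|^s$. Its central character is $\omega_\tau$.
\item $n=m+m'$, with $m=\lfloor n/2\rfloor$.
\item $S_n=\{x\in G_n: x\bar x=1\}$, with the action $x\cdot g=\bar g^{-1}xg$. Right translation is denoted by $R$.
\item $U(n)=\{g\in G_n:g^*=g\}$, $N'=N_n\cap U(n)$, and $\psi'(u)=\psi(\frac12\sum u_{i,i+1})$ for $u\in N'$.
\item $\cT$ is the set of tempered $\psi'$-generic representations of $U(n)$, identified with the space of tempered $L$-packets \cite{Mok}. It carries the Plancherel measure $\mu$, which has full support. For $\sigma\in\cT$, we write $\pi=BC_n(\sigma)$. This is the standard base change, twisted by $\eta'$ when $n$ is even.
\item $\Zg$ is the algebra of regular functions on the variety of generic cuspidal supports of $U(n)$ that are supported on finitely many components. We view its elements as functions on $\cT$.
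\item The symbol $\doteq$ means equality up to a positive constant that depends only on $n$, the additive characters and the Haar measures.
\end{itemize}

\section{Preliminaries}\label{prel}

\subsection{Relevant orbits and descent}\label{orb}

For $\Phi\in\Cc(S_n)$ and $f\in\Cc(U(n))$, put
\[O(x,\Phi)=\int\Phi(x\cdot u)\psi(u)^{-1}du,\qquad O(x,f)=\int f(u_1^{-1}xu_2)\psi'(u_1)\psi'(u_2)^{-1}du_1du_2.\]
The integrals are over $N_n$ and $N'\times N'$, modulo the stabilizer of $x$. They are defined when $x$ is \emph{relevant}, that is, when the character is trivial on the stabilizer. For functions on $G_k$ we use the second formula with $(N_k,\psi)$. The \emph{Whittaker coinvariants} are the coinvariants for these groups and characters.

Let $\cR$ be the set of elements of $S_n$ that are block antidiagonal with scalar blocks. They also lie in $U(n)$, and they represent the relevant orbits in both spaces \cite[\S7.2]{Co}. Let $\cX$ be $S_n$ or $U(n)$. Its open Bruhat cell $\cX^\circ$ is the product of $\cR^\circ$ and the acting group. Hence the orbital integrals map $\Cc(\cX^\circ)$ onto $\Cc(\cR^\circ)$.

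For $1\le k\le m$, let $\cX^{(k)}$ be the open set where the lower left $k\times k$ minor is nonzero. Let $U_k\subset N_n$ be the unipotent radical of type $(k,n-2k,k)$, and put $U_k'=U_k\cap U(n)$. For $C\in G_k$ and $x_0$ in $S_{n-2k}$, resp.\ $U(n-2k)$, put
\[[C,x_0]=\begin{pmatrix}&&\bar C^{-1}\\&x_0&\\C&&\end{pmatrix},\qquad\text{resp.}\qquad[C,x_0]=\begin{pmatrix}&&C^*\\&x_0&\\C&&\end{pmatrix}.\]
By the Bruhat decomposition, translating these elements gives homeomorphisms
\[G_k\times S_{n-2k}\times U_k\cong S_n^{(k)},\qquad G_k\times U(n-2k)\times U_k'\times U_k'\cong U(n)^{(k)}.\]
Each $x\in\cR$ is uniquely of the form $[C,z]$, with $0\le k\le m$ and with $z=y/\bar y\in E^1$ a scalar (absent if $n=2k$). In particular, the only relevant orbits outside $\bigcup_k\cX^{(k)}$ are the \emph{central} ones, those of the $z\in E^1$.

For odd $n$, put $\epsilon_k=1$ and $\Delta=1$. For even $n$, put
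\[\epsilon_k(C)=\epsilon^k\eta'(w_kC),\qquad\Delta([C,y/\bar y])=\epsilon_k(C)\,\eta'(y)^{n-2k}.\]
Then $|\Delta|=1$ and $\Delta([C,x_0])=\epsilon_k(C)\Delta(x_0)$. Define the descents
\begin{align*}
\Phi^{(k)}(C,x_0)&=\int_{U_k}\Phi([C,x_0]\cdot u)\psi(u)^{-1}du,\\
f^{(k)}(C,x_0)&=\epsilon_k(C)\int_{U_k'\times U_k'}f(u_1^{-1}[C,x_0]u_2)\psi'(u_1)\psi'(u_2)^{-1}du_1du_2.
\end{align*}
They have compact support once $|C|$ is fixed. Every test function of $(C,x_0)$ is the descent of a function in $\Cc(\cX^{(k)})$. For $x=[C,x_0]\in\cR$,
\begin{equation}\label{desc}
O(x,\Phi)=O\big((C,x_0),\Phi^{(k)}\big),\qquad\Delta(x)O(x,f)=\Delta(x_0)\,O\big((C,x_0),f^{(k)}\big).
\end{equation}

The measures on the central orbits are fixed in \eqref{planch}, and the measure on $N_n$ is fixed in Proposition~\ref{reg}. The measures on $U_k$ and $U'_k$ are those for which \eqref{desc} holds on regular orbits. Then \eqref{desc} defines the measures on the other orbits, the same measure being used on both sides for the orbit of $C$. For $n\le1$ we have $S_n=U(n)$, and orbital integrals are values.

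We use two further facts.
\begin{itemize}
\item[(L)] Consider a test function on a closed union of Bruhat cells of $\cX$. If its relevant orbital integrals vanish, then it is zero in the Whittaker coinvariants. This is the localization principle \cite[\S6]{BZ}, applied to one cell at a time.
\item[(D)] If the regular orbital integrals of $\varphi\in\Cc(G_k)$ vanish, then all its relevant orbital integrals vanish \cite{J1}.
\end{itemize}

\subsection{Relative characters and Plancherel formulas}

Let $\rho$ be a tempered representation of $G_k$, let $\varphi\in\Cc(G_k)$, and put $\varphi^\vee(g)=\varphi(g^{-1})$. Using the stable integral of Lapid and Mao \cite{LM}, define
\[W_{\varphi,\rho}(g_1,g_2)=\int^*_{N_k}\mathrm{Trace}\big(\rho(g_1^{-1}ug_2)\rho(\varphi^\vee)\big)\psi(u)^{-1}du,\qquad J_\rho(\varphi)=W_{\varphi,\rho}(1,1).\]
The same formulas, with $(N',\psi')$, define $W_{f,\sigma}$ and $J_\sigma(f)$ on $U(n)$. Write $\Phi(1\cdot g)=\int_{H_n}\varphi(hg)dh$ with $\varphi\in\Cc(G_n)$, and put
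\begin{align*}
W^\Phi_\sigma(g)&=\int_{N_n^F\bs P_n^F}W_{\varphi,\pi}(p,g)dp,&W^\Phi(g)&=\int_{N_n^F\bs N_n}\Phi(1\cdot ug)\psi(u)^{-1}du,\\
W^f_\sigma(g)&=W_{f,\sigma}(1,g),&W^f(g)&=\int_{N'}f(ug)\psi'(u)^{-1}du.
\end{align*}
Then $I_\sigma(\Phi)=W^\Phi_\sigma(1)$ is the relative character $I_\pi(\varphi)$ of \cite{Co}.

\medskip\noindent\textbf{Plancherel formulas} (\cite[Theorems 2 and 3, \S\S2.14--2.15, Corollary 3.5.1]{BP1}).
The functions $W^\Phi_\sigma\in\cW(\pi,\psi)$ and $W^f_\sigma\in\cW(\sigma,\psi')$ depend equivariantly on $\Phi$ and $f$. They are continuous and compactly supported in $\sigma$. Uniformly in $\sigma$, they satisfy the tempered bound: on the torus they are $O(\delta_B^{1/2})$ up to a power of the logarithm, and they vanish unless the simple roots are bounded. For suitable measures on the central orbits,
\begin{equation}\label{planch}
W^\Phi=\int_\cT W^\Phi_\sigma\,d\mu(\sigma),\qquad W^f=\int_\cT W^f_\sigma\,d\mu(\sigma).
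\end{equation}
Moreover, with $(W_1,W_2)=\int_{N_n\bs P_n}W_1\overline{W_2}$,
\begin{equation}\label{L2}
(\Phi_1,\Phi_2)_{L^2(S_n)}\doteq\int_\cT(W^{\Phi_1}_\sigma,W^{\Phi_2}_\sigma)\,d\mu(\sigma).
\end{equation}
For $y\in E^\times$ and $z=y/\bar y$, we have $\omega_\pi(y)=\Delta(z)\omega_\sigma(z)$. So \eqref{planch} gives
\begin{equation}\label{cent}
O(z,\Phi)=\Delta(z)\int_\cT\omega_\sigma(z)I_\sigma(\Phi)d\mu(\sigma),\qquad O(z,f)=\int_\cT\omega_\sigma(z)J_\sigma(f)d\mu(\sigma).
\end{equation}

\noindent\textbf{Inversion} (\cite[\S2 and Lemma 4.4]{LM}). For $\rho$ tempered on $G_k$ and $W_1,W_2\in\cW(\rho,\psi)$,
\begin{equation}\label{inv}
\int^*_{N_k}(R(u)W_1,W_2)\psi(u)^{-1}du\doteq W_1(1)\overline{W_2(1)}.
\end{equation}
The integral stabilizes on a compact subgroup that depends only on the levels of $W_1$ and $W_2$.

\medskip\noindent\textbf{Local Kuznetsov formula} (\cite[\S2]{BP2}). Let $dx$ be the measure on $\cR^\circ$ induced by a suitable Haar measure of $U(n)$. For all $f_1,f_2\in\Cc(U(n))$,
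\begin{equation}\label{kuz}
\int_\cT J(f_1)\overline{J(f_2)}\,d\mu=\int_{\cR^\circ}O(x,f_1)\overline{O(x,f_2)}\,dx,
\end{equation}
and both sides converge absolutely. The analogous formula holds for $G_k$. Finally, $J(\Cc(U(n)))=\Zg$ by \cite[Theorem 2.4.1]{BP2}.

\subsection{Gamma factors}

For a generic representation $\tau$ of $G_m$ and $\sigma\in\cT$, put
\begin{align*}
A(\tau)&=\lambda^{-m(m-1)/2}\,\omega_\tau(\delta)\,\omega_\tau(-\delta)^{m-1}\,\gamma(0,\tau,\As,\psi_F),\\
\Gamma(\sigma,\tau)&=\omega_\tau(-1)^n\,\gamma(\tfrac12,\pi\times\tau,\psi)/A(\tau).
\end{align*}
The gamma factors are those of the Langlands parameters, and these expressions are meromorphic under unramified twists. Suppose that $\tau$ is tempered and $0<\Re s<\frac12$. Then $A(\tau_s)$ is finite and nonzero, and
\[\Gamma(\sigma,\tau_s)=\sum_{l\in\mathbb Z}\Gamma_l(\sigma,\tau)q^{-ls},\]
with coefficients $\Gamma_l$ that are continuous in $(\sigma,\tau)$.

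We state two functional equations for such $\tau$ and $s$. All their integrals converge absolutely, by the tempered bound. Let $V\in\cW(\tau,\psi^{-1})$ and $V_s=V|\cdot|^s$. For $b\in G_m$ and $X=(X_1,X')\in M_{m\times m'}(E)$, with first column $X_1$, put
\[t(b)=\begin{pmatrix}&1_{m'}\\b&\end{pmatrix},\qquad u(X)=\begin{pmatrix}1_m&X\\&1_{m'}\end{pmatrix}.\]
The first equation is \cite[Theorem 2.7]{JPSS}, after the substitution $b=w_m{}^ta^{-1}$. For $W\in\cW(\pi,\psi)$,
\begin{multline}\label{RS}
\int_{X'}\int_{N_m\bs G_m}W\big(t(b)u(0,X')\big)V_s(b)|b|^{\frac{m'-1}2}db\,dX'\\
\doteq\omega_\tau(-1)^{n-1}\gamma(\tfrac12,\pi\times\tau_s,\psi)\int_{N_m\bs G_m}W(\diag(a,1))V_s(a)|a|^{\frac{1-m'}2}da.
\end{multline}
The integrand on the left vanishes for $X'$ outside a compact set that depends only on the level of $W$ \cite[(2.6)]{JPSS}.

The second is the Asai functional equation, in the precise form of \cite[Theorem 1]{BP3}, applied to the character $\psi^{-1}$ at the point $2s$. For $\phi\in\Cc(F^m)$ and $\hat\phi(x)=\int\phi(y)\psi_F(yx)dy$,
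\begin{equation}\label{asai}
\omega_{\tau_s}(\delta)\int_{N_m^F\bs H_m}V_s(h)\hat\phi(h^{-1}\,{}^te_1)|h|_F^{-1}dh\doteq A(\tau_s)\int_{N_m^F\bs H_m}V_s(h)\phi(e_mh)dh.
\end{equation}

\subsection{Rankin--Selberg integrals for unitary groups}

When $n$ is odd, view $U(2m)$ as the subgroup of $U(n)$ fixing the middle basis vector. Let $Q$ be the Siegel parabolic subgroup of $U(2m)$, with radical $U_Q$. Put $\hat a=\diag(a,a^*)$ and $w=\left(\begin{smallmatrix}&1_m\\1_m&\end{smallmatrix}\right)$, so that $w\hat C=[C,1]$. The Weil representation $\Omega$ of $U(2m)$ on $\Cc(E^m)$ is given by
\begin{gather*}
\Omega(\hat a)\phi(x)=\eta'(a)|a|^{1/2}\phi(xa),\qquad\Omega\begin{pmatrix}1&X\\&1\end{pmatrix}\phi(x)=\psi(-\tfrac12xXw_m{}^t\bar x)\phi(x),\\
\Omega(w)\phi(x)\doteq\epsilon^m\eta'(w_m)\int_{E^m}\phi(y)\psi(yw_m{}^t\bar x)dy.
\end{gather*}
The last constant comes from the Weil index $\lambda^{-1}$ of each of the $m$ commuting copies of $\mathrm{SL}_2(F)$ \cite[Proposition 1.3]{JL}. Put $\theta=1$ if $n$ is odd, and $\theta(g)=\Omega(g)\phi(e_m)$ if $n$ is even.

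Let $i(\tau)$ be the space of smooth functions $\xi$ on $U_Q\bs U(2m)$ such that $a\mapsto|a|^{-m/2}\xi(\hat ag)$ lies in $\cW(\tau,\psi^{-1})$ for all $g$. Define $M:i(\tau)\to i(\tau^*)$ and, for $W\in\cW(\sigma,\psi')$, the integral $\cL$ by
\[M\xi(g)=\int_{U_Q}\xi(wug)du,\qquad\cL(\xi)=\int_{(N'\cap U(2m))\bs U(2m)}W(g)\theta(g)\xi(g)dg.\]
Both are continued meromorphically in the unramified twists of $\tau$.

\begin{prop}\label{UFE}
We have $\cL(M\xi)\doteq\Gamma(\sigma,\tau)\cL(\xi)$.
\end{prop}

\begin{proof}
This is the theorem of Morimoto \cite{Mo} for even $n$, and of Cheng and Wang \cite{CW} for odd $n$. We translate it into our coordinates, and we compute the constant factor separately.

\emph{The local coefficient.} For $\nu\in F^\times$, let $\ell_\nu(\xi)=\int_{U_Q}\xi(wu)\psi(-\frac\nu2u_{m,m+1})du$, the entries being taken in $U(2m)$. Define $c_\nu(\tau)$ by $\ell_\nu=c_\nu(\tau)\,\ell_\nu\circ M$. We claim that, for fixed $\nu$,
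\begin{equation}\label{loc}
c_\nu(\tau)\doteq\omega_\tau(\nu)A(\tau).
\end{equation}
By \cite[Theorem 3.5]{Sh} and \cite{Shk}, we have $c_\nu(\tau)=c\,\omega_\tau(a)\gamma(0,\tau,\As,\psi_F)$ for some constants $c$ and $a\in E^\times$. So we may assume that $\tau=\chi_1\times\dots\times\chi_m$. Then $c_\nu$ is a product of rank one coefficients. They are computed by Tate's functional equation and the identity
\[\begin{pmatrix}1&0\\X&1\end{pmatrix}=\begin{pmatrix}-X^{-1}&1\\0&X\end{pmatrix}\begin{pmatrix}0&1\\1&X^{-1}\end{pmatrix}.\]
Up to positive constants, they are $\chi_i(\nu\delta)\gamma(0,\chi_i|_{F^\times},\psi_F)$ for each $i$, and $\chi_i\chi_j(-\delta)\gamma(0,\chi_i/\chi_j^*,\psi_E)$ for $i<j$. Their product is $\omega_\tau(\nu)A(\tau)$.

\emph{Translation.} The groups of \cite{Mo} and \cite{CW} are $D\,U(n)D^{-1}$, with $D$ as in the table below and $d=\diag(d_i)$. Conjugation by $D$ turns their generic characters and integrals into ours. Their normalized operator $M^\natural$ becomes the multiple of $M$ that preserves the form $\xi\mapsto\ell_\nu(\xi(\hat\alpha\,\cdot))$, where $\alpha$ is a scalar. They prove that
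\begin{equation}\label{cited}
\cL(M^\natural\xi)=c\,\omega_\sigma(-1)^m\omega_\tau(b)\,\gamma(\tfrac12,\pi\times\tau,\psi_E)\,\cL(\xi),
\end{equation}
with $c$ independent of $\sigma$ and $\tau$ (see Remark~\ref{read}). The data are as follows.
\[\begin{array}{c|ccccc}
&D&d_i&\alpha&\nu&b\\\hline
n=2m&\diag(\delta d,d^*)&(-\delta)^{m-i}&(-\delta)^{-m}&1&(-1)^m\\
n=2m+1&\diag(d,1,-2d^*)&2\delta^{m+1-i}&\frac12\delta^{-m-1}&4\delta^2&(-1)^m\delta
\end{array}\]
The result of \cite{Mo} is stated with Shahidi's factor. That factor is the one in \eqref{cited} up to a power of $\lambda$; see \cite{KK} and \cite[Appendix A]{AGIKMS}.

By \eqref{loc}, $M^\natural\doteq\omega_\tau(\nu\alpha\bar\alpha)A(\tau)M$. In both rows, $b/(\nu\alpha\bar\alpha)=(-\delta)^n$. Also
\[\gamma(\tfrac12,\pi\times\tau,\psi)=\omega_\pi(\delta)^m\omega_\tau(\delta)^n\gamma(\tfrac12,\pi\times\tau,\psi_E),\qquad\omega_\pi(\delta)=\Delta(-1)\omega_\sigma(-1).\]
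Hence $\cL(M\xi)=c'\,\Gamma(\sigma,\tau)\cL(\xi)$ for a constant $c'$.

\emph{The constant.} Take $\tau$ and $\pi$ induced from the trivial characters of the Borel subgroups. Then $i(\tau)=i(\tau^*)$. This representation is irreducible, because all its rank one Plancherel densities vanish and so its $R$-group is trivial. The operator $c_1M$ preserves $\ell_1\ne0$. It is therefore regular at $\tau$, and equal to the identity there. The integral $\cL$ converges at $\tau$. It is not identically zero, by the computation of the right side of \eqref{U0} below. Since $\gamma(\frac12,\pi\times\tau,\psi)=1$, formula \eqref{loc} gives $c'>0$.
\end{proof}

\begin{rem}\label{read}
In \eqref{cited} we have corrected two slips in the arXiv versions of these papers. In \cite{CW}, the normalizing factor is printed as $\omega_\tau(\delta)^{-r}|\delta|_E^{-r(s-1/2)}$. The first exponent must be $-1$, so that this is the central character of $\tau|\cdot|^{s-1/2}$ at $\delta^{-1}$. Indeed, their gamma factor is independent of $\delta$, and by \eqref{loc} replacing $\delta$ by $t\delta$ multiplies their operator by this central character at $t$. In \cite{Mo}, the twist is printed as $\Upsilon$, but the integrals involve $\tau$ and $\Upsilon$ through $\tau\otimes\Upsilon^{-1}$. Thus $\eta'=\Upsilon^{-1}$.
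\end{rem}

\section{Orbital integrals and gamma factors}\label{gam}

\subsection{The common formula}

For $C\in G_m$, put $\varrho(C)=|C|^{(m'-1)/2}$ if $n$ is odd, and $\varrho(C)=|C|^{(m'-1)/2}\psi((C^{-1})_{m,1})$ if $n$ is even. This function is invariant under $N_m\times N_m$ and nowhere zero. Put
\[\Phi^\sharp(C)=\varrho(C)\Phi^{(m)}(C,1),\qquad f^\sharp(C)=\varrho(C)f^{(m)}(C,1).\]
Let $1_l$ be the characteristic function of $\{|C|=q^{-l}\}$. Then $1_l\Phi^\sharp$ and $1_lf^\sharp$ lie in $\Cc(G_m)$.

\begin{prop}\label{key}
Let $\tau$ be a tempered representation of $G_m$ and let $l\in\mathbb Z$. For all $\Phi\in\Cc(S_n^{(m)})$ and all $f\in\Cc(U(n))$,
\begin{align}
J_{\tau^\vee}(1_l\Phi^\sharp)&\doteq\int_\cT\Gamma_l(\sigma,\tau)I_\sigma(\Phi)d\mu(\sigma),\label{keyS}\\
J_{\tau^\vee}(1_lf^\sharp)&\doteq\int_\cT\Gamma_l(\sigma,\tau)J_\sigma(f)d\mu(\sigma).\label{keyU}
\end{align}
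\end{prop}

For $p\in P_m$, the elements $\diag(p,1)$ and $\hat p$ preserve the characters of $U_m$ and $U_m'$ respectively. Also $\varrho(Cp)=\varrho(C)$ if $|p|=1$. So we can choose a compact open subgroup $K\subset P_m$ under which $\Phi^\sharp$, $f^\sharp$, $\eta'$, and the functions $p\mapsto W^\Phi_\sigma(\diag(p,1))$ and $p\mapsto W^f_\sigma(\hat p)$ for all $\sigma$, are right invariant. We take $K$ so small that $\psi$ is trivial on $N_m\cap K$.

\begin{lem}\label{delta}
There is $V\in\cW(\tau,\psi^{-1})$, with $V|_{P_m}$ supported on $N_mK$, such that:
\begin{enumerate}
\item $\int_{N_m\bs P_m}WV=W(1)$ for every right $K$-invariant $\psi$-Whittaker function $W$ on $P_m$;
\item $\int_{G_m}\varphi V\doteq J_{\tau^\vee}(\varphi)$ for every right $K$-invariant $\varphi\in\Cc(G_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theorem of Gelfand and Kazhdan, the Kirillov model of $\tau$ contains the function $uk\mapsto\psi(u)^{-1}$ supported on $N_mK$. A positive multiple of it satisfies 1.

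The linear form $V'\mapsto\int\varphi V'$ is smooth and $K$-invariant. So it equals $V'\mapsto\int_{N_m\bs P_m}\tilde VV'$ for a $K$-invariant $\tilde V\in\cW(\tau^\vee,\psi)$. By 1, its value at $V$ is $\tilde V(1)$. Expanding the trace in an orthonormal basis and using \eqref{inv}, we get $J_{\tau^\vee}(\varphi)\doteq\sum_{V'}\overline{V'(1)}\int\varphi V'=\tilde V(1)$.
\end{proof}

We fix this $V$, and we let $s$ vary on the line $\Re s=\frac14$.

\subsection{The symmetric space}

We prove \eqref{keyS}. Put
\[Z(\Phi)=\int_{N_m\bs G_m}W^\Phi(t(b))V_s(b)|b|^{\frac{m'-1}2}db.\]
We integrate \eqref{RS}, for $W=W^\Phi_\sigma$, over $\cT$. By \eqref{planch} and the uniform bounds,
\begin{multline}\label{S0}
\int_{X'}Z\big(R(u(0,X'))\Phi\big)dX'\\\doteq\omega_\tau(-1)^{n-1}\int_\cT\gamma(\tfrac12,\pi\times\tau_s,\psi)\int_{N_m\bs G_m}W^\Phi_\sigma(\diag(a,1))V_s(a)|a|^{\frac{1-m'}2}da\,d\mu(\sigma).
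\end{multline}
The integrand on the left has compact support in $X'$. We now compute this side.

\medskip\noindent\emph{Step 1: unfolding.}
We have $t(b)\left(\begin{smallmatrix}1&\\Y&1\end{smallmatrix}\right)t(b)^{-1}=\left(\begin{smallmatrix}1&Yb^{-1}\\&1\end{smallmatrix}\right)$. Hence $W^\Phi(t(b))=0$ unless $b^{-1}\,{}^te_1$ lies in some lattice $\Lambda\subset E^m$, which we may take as large as we like. Insert this condition and expand $W^\Phi$. Write the elements of $N_n$ as $\left(\begin{smallmatrix}1_{m'}&B\\&1_m\end{smallmatrix}\right)\diag(v_1,v_2)$, put $Y=B-\bar B$, and absorb $v_2$ into $b$. We get
\[Z(\Phi)\doteq\iiint\Phi\begin{pmatrix}\bar b^{-1}b&0\\\bar v_1^{-1}Yb&\bar v_1^{-1}v_1\end{pmatrix}\psi(\tfrac12Y_{m',1})^{-1}\psi(v_1)^{-1}V_s(b)|b|^{\frac{m'-1}2}1_\Lambda(b^{-1}\,{}^te_1),\]
where $b\in N_m^F\bs G_m$, $v_1\in N_{m'}^F\bs N_{m'}$ and $Y\in\delta M_{m'\times m}(F)$.

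Let $v$ be the lower right $m\times m$ block of $v_1$. Since $\Phi$ is supported in $S_n^{(m)}$, we may write the last $m$ rows of $Y$ as $\delta^{-1}h^{-1}$, with $h\in H_m$. Define $C$ by $b=\delta h\bar vC$.

If $n$ is even, the argument of $\Phi$ is $[C,1]\cdot u(X(C,v))$, with $X(C,v)=C^{-1}\bar v^{-1}v$. In this case we put $\Phi^\flat(C,X)=\Phi([C,1]\cdot u(X))$.

If $n$ is odd, write $v_1=\left(\begin{smallmatrix}1&av\\&v\end{smallmatrix}\right)$ with $a\in\delta F^m$, and write the first row of $Y$ as $a'\delta^{-1}h^{-1}$ with $a'\in F^m$. Put $r=(a-a')v$, which runs over $E^m$, and put $v(r)=\diag\left(1_m,\left(\begin{smallmatrix}1&r\\&1_m\end{smallmatrix}\right)\right)$. Comparing the last $m+1$ rows shows that the argument of $\Phi$ is $[C,1]\cdot v(r)u(X(C,v))$, with $X(C,v)=(0,C^{-1}\bar v^{-1}v)$. Moreover $\psi(v_1)=\psi(r_1)\psi(v)$. In this case we put
\[\Phi^\flat(C,X)=\int_{E^m}\Phi\big([C,1]\cdot v(r)u(X)\big)\psi(r_1)^{-1}dr.\]

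In both cases $\Phi^\flat$ has compact support, and $R(u(X))$ acts on it by translating the second variable. We have
\begin{equation}\label{flat}
\Phi^{(m)}(C,1)\doteq\int\Phi^\flat(C,X)\psi(X_{m,1})^{-1}dX.
\end{equation}
The change of variables from $Y$ to $h$ (and $a'$) has Jacobian $\doteq|h|_F^{-m'}$, while $|h|=|h|_F^2$. Thus
\begin{align*}
Z(\Phi)&\doteq\int_{G_m}\int_{N_m^F\bs N_m}\Phi^\flat(C,X(C,v))\psi(v)^{-1}|C|^{\frac{m'-1}2}\,\mathcal B(\bar vC)\,dv\,dC,\\
\mathcal B(g)&=\omega_{\tau_s}(\delta)\int_{N_m^F\bs H_m}V_s(hg)\psi_F\big(-(h^{-1})_{m,1}\big)1_L(h^{-1}\,{}^te_1)|h|_F^{-1}dh,
\end{align*}
where $L=F^m\cap\delta g\Lambda$. The pair $(C,v)$ stays in a compact set, and $\mathcal B$ converges absolutely. This justifies the interchanges of integrals.

The function $\psi_F(-x_m)1_L(x)$ is the Fourier transform of the function of mass one that is constant on $-e_m+L^\perp$. For $1\le j\le m$, put
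\[\beta_j(g)=\int_{N_{j-1}^F\bs H_{j-1}}V_s(hg)|h|_F^{j-m-1}dh.\]
These integrals converge absolutely because $\Re s>0$, and $\beta_1=V_s$. If $\Lambda$ is large, \eqref{asai} gives
\[\mathcal B(g)\doteq\omega_\tau(-1)A(\tau_s)\beta_m(g)\]
for all $g$ in the compact set under consideration.

\medskip\noindent\emph{Step 2: Fourier inversion.}
Let $\Phi_j^\flat$ be the integral of $\Phi^\flat$ over the last $m-j$ columns of $X$. Put
\[Z_j(\Phi)=\int_{G_m}\int_{N_j^F\bs N_j}\Phi_j^\flat(C,X(C,v))\psi(v)^{-1}\beta_j(\bar vC)|C|^{\frac{m'-1}2}dv\,dC.\]
Step 1 says that $Z\doteq\omega_\tau(-1)A(\tau_s)Z_m$. Let $j\ge2$. We claim that if we translate $\Phi$ in the last remaining column, and integrate over a large lattice $\Lambda\subset E^m$, then $Z_j$ becomes $Z_{j-1}$, up to $\doteq$.

For $y\in E^{j-1}$, let $v_j(y)\in N_j$ be the identity matrix with $y$ placed above the diagonal in column $j$. Write $v=v_j(y)v'$ with $v'\in N_{j-1}$. The earlier columns of $X(C,v)$ are those of $X(C,v')$, so $(C,v')$ stays in a fixed compact set. The last remaining column is $C^{-1}(\bar v'^{-1}(y-\bar y)+{}^te_j)$. Integration over $\Lambda$ therefore replaces $\Phi_j^\flat$ by $\Phi_{j-1}^\flat(C,X(C,v'))$ and imposes the condition $C^{-1}\bar v'^{-1}(y-\bar y)\in\Lambda$. This condition defines a large lattice $\Lambda'$ in $E^{j-1}/F^{j-1}$.

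For $h\in H_{j-1}$ we have $V(hv_j(\bar y)g)=\psi(e_{j-1}hy)V(hg)$. Integrating against $\psi(y_{j-1})^{-1}$ over $\Lambda'$ thus restricts $e_{j-1}h$ to the small neighborhood $e_{j-1}+\Lambda'^\perp$ of $e_{j-1}$. Hence
\[\int_{\Lambda'}\beta_j(v_j(\bar y)g)\psi(y_{j-1})^{-1}dy\doteq\beta_{j-1}(g)\]
for $\Lambda'$ large, uniformly for $g$ in a compact set. This proves the claim.

Apply the claim for $j=m,\dots,2$. When $n$ is odd, one column of $X'$ remains, and we integrate over it directly. The left side of \eqref{S0} becomes, up to $\doteq$,
\begin{equation}\label{S1}
\omega_\tau(-1)A(\tau_s)\int_{G_m}\int_{X'}\Phi^\flat\big(C,(X_1(C),X')\big)V_s(C)|C|^{\frac{m'-1}2}dX'dC,
\end{equation}
where $X_1(C)=C^{-1}\,{}^te_1$ for even $n$, and $X_1(C)=0$ for odd $n$.

\medskip\noindent\emph{Step 3: the first column.}
Replace $\Phi$ by $\int_\Lambda\psi(y_m)^{-1}R(u(y,0))\Phi\,dy$, for a large lattice $\Lambda\subset E^m$. By \eqref{flat}, the double integral in \eqref{S1} becomes $\int\Phi^\sharp V_s$, up to $\doteq$. On the right side of \eqref{S0}, use
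\[W(\diag(a,1)u(y,0))=\psi(e_may)W(\diag(a,1)).\]
The inner integral is then restricted to $e_ma\in e_m+\Lambda^\perp$, and it becomes an integral over $N_m\bs P_m$. By Lemma~\ref{delta}, it is $\doteq W^\Phi_\sigma(1)$. Therefore
\[\int_{G_m}\Phi^\sharp(C)V(C)|C|^sdC\doteq\int_\cT\Gamma(\sigma,\tau_s)I_\sigma(\Phi)d\mu(\sigma).\]
Taking the coefficient of $q^{-ls}$ and using Lemma~\ref{delta} again gives \eqref{keyS}. \qed

\subsection{The unitary group}

We prove \eqref{keyU}. Let $W\in\cW(\sigma,\psi')$, and let $\rho$ be a tempered representation of $G_m$ twisted by $|\cdot|^{s'}$, with $\Re s'>-\frac12$. For $V'\in\cW(\rho,\psi^{-1})$, the integral
\[\langle\mathcal F_\rho(g),V'\rangle=\int_{N_m\bs G_m}(W\theta)(\hat ag)V'(a)|a|^{-m/2}da\]
converges absolutely, by the tempered bound. It defines a vector $\mathcal F_\rho$ in the representation of $U(2m)$ induced from $\rho^\vee$. The form $\cL$ on $i(\rho)$ is the pairing with $\mathcal F_\rho$.

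We use this for $\rho=\tau_s$ and for $\rho=(\tau_s)^*$. The transpose of $M$ is again the integral over $U_Q$, and it converges absolutely because $\Re s>0$. So Proposition~\ref{UFE} says that this operator sends $\mathcal F_{(\tau_s)^*}$ to $\Gamma(\sigma,\tau_s)\mathcal F_{\tau_s}$, up to $\doteq$. Evaluate at the identity and put $C=a^*$. This gives
\begin{equation}\label{U0}
\int_{U_Q}\int_{N_m\bs G_m}(W\theta)([C,1]u)V_s(C)|C|^{\frac m2}dC\,du\doteq\Gamma(\sigma,\tau_s)\int_{N_m\bs G_m}(W\theta)(\hat a)V_s(a)|a|^{-\frac m2}da.
\end{equation}

Take $W=W^f_\sigma$ and integrate over $\cT$. The vectors $\mathcal F_{(\tau_s)^*}$ have a fixed level, so they lie in a finite dimensional space. By \eqref{planch} and the uniform bounds, their integral is the vector attached to $W^f$. Hence the left side of \eqref{U0} integrates to the same expression with $W=W^f$.

Let $\Lambda\subset E^m$ be a large lattice. If $n$ is even, let $\phi$ be the function of mass one that is constant on $e_m+\Lambda^\perp$. If $n$ is odd, replace $f$ by $\int_\Lambda\psi(y_m)^{-1}R(u_y)f\,dy$. Here $y\mapsto u_y\in U_m'$ is a continuous map such that $u_y$ has the column $y$ as its $(1,2)$ block. In both cases, the integral on the right of \eqref{U0} is restricted to $e_ma\in e_m+\Lambda^\perp$. As in Step 3, it is $\doteq J_\sigma(f)$ once $\Lambda$ is large enough, independently of $s$ and $\sigma$.

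Now take the coefficient of $q^{-ls}$. This is allowed because the integral over $U_Q$ converges uniformly in $\Im s$. The right side gives $\int\Gamma_l(\sigma,\tau)J_\sigma(f)d\mu$. On the left, expand $W^f$ and use $\hat v[C,1]=[v^*C,1]$ and $\psi(v^*)=\psi(v)$ for $v\in N_m$. We obtain
\[\int_{G_m}\int_{U_m'}\int_{U_Q}1_l(C)f(u_1^{-1}[C,1]u)\psi'(u_1)\theta([C,1]u)V(C)|C|^{\frac m2}du\,du_1\,dC,\]
whose integrand has compact support. For fixed $l$, we enlarge $\Lambda$ further.

If $n$ is odd, the products $uu_y$ exhaust $U_m'$, so the integral is $\doteq\int1_lf^\sharp V$. If $n$ is even, then $U_Q=U'_m$ and
\[\theta([C,1]u)\doteq\epsilon_m(C)|C|^{-1/2}\int_{E^m}\Omega(u)\phi(y)\,\psi(yC^{-1}\,{}^te_1)dy.\]
On the support, and for $\Lambda$ large, this equals $\epsilon_m(C)|C|^{-1/2}\psi'(u)^{-1}\psi((C^{-1})_{m,1})$. So the integral is again $\doteq\int1_lf^\sharp V$. Lemma~\ref{delta} gives \eqref{keyU}. \qed

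\section{A geometric trace Paley--Wiener theorem}\label{PW}

We say that $\Phi$ and $f$ \emph{match} if $O(x,\Phi)=\Delta(x)O(x,f)$ for all $x\in\cR^\circ$. The inner product of $L^2(\cT,\mu)$ is denoted by $\langle\cdot,\cdot\rangle$.

\subsection{Regular orbits}

\begin{lem}\label{dense}
Let $h$ be a continuous function on $\cT$. If $\langle h,J(f)\rangle=0$ for all $f\in\Cc(U(n))$, then $h=0$. If $h$ has compact support, it suffices to assume this for $f\in\Cc(U(n)^\circ)$.
\end{lem}

\begin{proof}
The algebra $\Zg$ is stable under complex conjugation on $\cT$. It separates points, because a generic representation is determined by its cuspidal support. It contains the characteristic function of each Bernstein component, and each component meets $\cT$ in a compact set. The first assertion follows from the Stone--Weierstrass theorem.

By \eqref{kuz}, the map $J(f)\mapsto O(\cdot,f)$ is an isometry into $L^2(\cR^\circ)$. Since $\Cc(\cR^\circ)$ is dense in that space, $J(\Cc(U(n)^\circ))$ is dense in $\Zg$ for the $L^2$ norm. This gives the second assertion.
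\end{proof}

\begin{lem}\label{rtf}
For $\Phi\in\Cc(S_n)$ and $\Phi_2\in\Cc(S_n^\circ)$,
\[\langle I(\Phi),I(\Phi_2)\rangle\doteq\int_{\cR^\circ}O(x,\Phi)\overline{O(x,\Phi_2)}\,dx.\]
\end{lem}

\begin{proof}
Apply \eqref{L2} to $R(u)\Phi$ and $\Phi_2$, and integrate against $\psi(u)^{-1}$ over a large compact open subgroup of $N_n$. By \eqref{inv}, the spectral side becomes $\langle I(\Phi),I(\Phi_2)\rangle$.

The invariant measures of $S_n$ and $U(n)$ come from the same invariant volume form on $\GL_n$ over $E$. Hence the measure on $S_n^\circ\cong\cR^\circ\times N_n$ is $\doteq dx\,du$. The inverse image of a compact subset of $\cR^\circ$ is closed in $S_n$, so $u\mapsto(R(u)\Phi,\Phi_2)$ has compact support. Its integral against $\psi^{-1}$ is the right side.
\end{proof}

\begin{prop}\label{reg}
For a suitable Haar measure on $N_n$, the functions $\Phi\in\Cc(S_n)$ and $f\in\Cc(U(n))$ match if and only if $I(\Phi)=J(f)$.
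\end{prop}

\begin{proof}
Let $\varphi\in\Cc(G_m)$ be supported in the open cell and in $\{|C|=q^{-l}\}$. Put
\[h(\sigma)=\int\Gamma_l(\sigma,\tau)\overline{J_{\tau^\vee}(\varphi)}\,d\tau,\]
where $d\tau$ is the Plancherel measure of $G_m$. This is a continuous function on $\cT$. Apply Proposition~\ref{key}, the local Kuznetsov formula for $G_m$, and \eqref{desc}. For all $f\in\Cc(U(n))$ and all $\Phi\in\Cc(S_n^\circ)$, we get
\[\int_\cT hJ(f)d\mu\doteq\int_{w_mT_m}\alpha(C)\,(\Delta O)([C,1],f)dC,\qquad\int_\cT hI(\Phi)d\mu\doteq\int_{w_mT_m}\alpha(C)\,O([C,1],\Phi)dC.\]
Here $\alpha$ is $\overline{O(\cdot,\varphi)}$ times a fixed nowhere vanishing locally constant function. These functions $\alpha$ span $\Cc(w_mT_m)$.

If $n$ is even, the elements $[C,1]$ exhaust $\cR^\circ$. If $n$ is odd, $\cR^\circ$ is the product of their set with $E^1$. In that case, translation by $z\in E^1$ multiplies both $I_\sigma$ and $J_\sigma$ by $\omega_\sigma(z)$. Multiplying $h$ by $\int_{E^1}a(z)\omega_\sigma(z)dz$, with $a\in C^\infty(E^1)$, we reach all test functions on $\cR^\circ$.

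Consequently, for each $f_2\in\Cc(U(n)^\circ)$ there is a continuous function $h$ such that
\[\int_\cT hJ(f)d\mu=\int_{\cR^\circ}O(x,f)\overline{O(x,f_2)}dx,\qquad\int_\cT hI(\Phi)d\mu=\kappa\int_{\cR^\circ}O(x,\Phi)\overline{\Delta(x)O(x,f_2)}dx\]
for all $f$ and $\Phi$ as above. The constant $\kappa>0$ does not depend on $f_2$. We choose the measure on $N_n$ in the orbital integrals so that $\kappa=1$.

By \eqref{kuz} and Lemma~\ref{dense}, the first identity gives $h=\overline{J(f_2)}$. Suppose that $\Phi\in\Cc(S_n^\circ)$ matches $f$. The two identities then give $\langle I(\Phi)-J(f),J(f_2)\rangle=0$ for all $f_2\in\Cc(U(n)^\circ)$. Hence $I(\Phi)=J(f)$, by Lemma~\ref{dense}. Applying this to a matching pair with nonzero orbital integrals, and comparing with \eqref{kuz}, shows that the constant in Lemma~\ref{rtf} is $1$.

Now let $\Phi$ and $f$ be arbitrary. Let $\Phi_2\in\Cc(S_n^\circ)$ and $f_2\in\Cc(U(n)^\circ)$ match, so that $I(\Phi_2)=J(f_2)$. Lemma~\ref{rtf} and \eqref{kuz} give
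\[\langle I(\Phi)-J(f),J(f_2)\rangle=\int_{\cR^\circ}\big(O(x,\Phi)-\Delta(x)O(x,f)\big)\overline{O(x,\Phi_2)}\,dx.\]
Every $f_2$, and every $\Phi_2$, belongs to such a pair. The right side vanishes for all pairs if and only if $\Phi$ and $f$ match. By Lemma~\ref{dense}, the left side vanishes for all pairs if and only if $I(\Phi)=J(f)$.
\end{proof}

\subsection{Singular orbits}

\begin{prop}\label{sing}
If $\Phi$ and $f$ match, then $O(x,\Phi)=\Delta(x)O(x,f)$ for all $x\in\cR$.
\end{prop}

\begin{proof}
For central $x$, this follows from Proposition~\ref{reg} and \eqref{cent}. It is trivial for $n\le1$.

Let $x=[C,z]$, with $C\in G_k$ and $k\ge1$. Restrict the descents to $\{|C'|=|C|\}$, where they have compact support. For regular $x_0$, formula \eqref{desc} shows that the two functions
\[C'\mapsto O\big(x_0,\Phi^{(k)}(C',\cdot)\big),\qquad C'\mapsto\Delta(x_0)\,O\big(x_0,f^{(k)}(C',\cdot)\big)\]
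have the same regular orbital integrals on $G_k$. By (D), they have the same orbital integral at $C$. This means that the functions
\[x_0\mapsto O\big(C,\Phi^{(k)}(\cdot,x_0)\big),\qquad x_0\mapsto O\big(C,f^{(k)}(\cdot,x_0)\big)\]
on $S_{n-2k}$ and $U(n-2k)$ match. The central case for $n-2k$, together with \eqref{desc}, gives the identity at $x$.
\end{proof}

\subsection{The theorem}

\begin{theo}\label{main}
Let $n\ge2$, with measures as in \S\ref{orb}.
\begin{enumerate}
\item For $\Phi\in\Cc(S_n)$ and $f\in\Cc(U(n))$, the equality $I(\Phi)=J(f)$ is equivalent to the identity $O(x,\Phi)=\Delta(x)O(x,f)$ on $\cR^\circ$, and also to this identity on $\cR$.
\item The maps $I$ and $J$ induce isomorphisms
\[\Cc(S_n)_{N_n,\psi}\;\cong\;\Zg\;\cong\;\Cc(U(n))_{N'\times N',\psi'}.\]
\item Formula \eqref{keyS} holds for every $\Phi\in\Cc(S_n)$. Applied to $\Phi$ and its central translates, it determines the regular orbital integrals of $\Phi$ from $I(\Phi)$.
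\end{enumerate}
\end{theo}

\begin{proof}
Part 1 is the combination of Propositions~\ref{reg} and~\ref{sing}.

If $I(\Phi)=0$, then part 1, applied with $f=0$, shows that all relevant orbital integrals of $\Phi$ vanish. By (L), $\Phi$ is zero in the coinvariants. The same argument applies to $J$.

To finish part 2, we must show that $\mathcal I:=I(\Cc(S_n))$ equals $\Zg$. By part 1, this says that every function on either space has a match. We argue by induction on $n$, the existence of matches being trivial for $n\le1$.

Let $\Phi\in\Cc(S_n^{(k)})$, with $k\ge1$. Write $\Phi^{(k)}=\sum_i\varphi_i\otimes\Phi_i$, and choose $f_i$ on $U(n-2k)$ matching $\Phi_i$. There is $f\in\Cc(U(n)^{(k)})$ with $f^{(k)}=\sum_i\varphi_i\otimes f_i$, and it matches $\Phi$ by \eqref{desc}. By a partition of unity, every function supported in $\bigcup_kS_n^{(k)}$ has a match. Now apply (L) to the complement of this union. It shows that every $\Phi$ whose central orbital integrals vanish has a match. The same holds with the two spaces exchanged.

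For a character $\chi$ of $E^1$, let $\cT_\chi=\{\sigma\in\cT:\omega_\sigma=\chi\}$. By \eqref{cent}, we have shown that $\mathcal I$ and $\Zg$ have the same subspace $\mathcal I_0$ of functions $h$ such that $\int_{\cT_\chi}h\,d\mu=0$ for all $\chi$. A compactly supported function meets only finitely many $\cT_\chi$. It therefore suffices to find, for each $\chi$, an element of $\mathcal I\cap\Zg$ that is supported on $\cT_\chi$ and has nonzero integral.

Let $h_1\in\Zg$ be the characteristic function of a principal series Bernstein component with central character $\chi$. Its integral is positive. Let $e$ be the idempotent of the Bernstein center of $G_n$ attached to a finite set of components that contains $BC_n(\mathrm{supp}\,h_1)$. The set $\{\sigma\in\cT:e(\pi)=1\}$ is compact, because the tempered parameters of $U(n)$ with a given restriction to inertia form finitely many compact families.

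Since $n\ge2$, there are infinitely many principal series components with central character $\chi$. So we can choose one, with characteristic function $h_2$, on which $e(\pi)=0$. For a suitable $c>0$, we have $h_1-ch_2\in\mathcal I_0$. Write $h_1-ch_2=I(\Phi)$. As $I_\sigma(e\Phi)=e(\pi)I_\sigma(\Phi)$, we get $h_1=I(e\Phi)\in\mathcal I$. This proves part 2.

For part 3, choose $f$ matching $\Phi$. Then $1_l\Phi^\sharp$ and $1_lf^\sharp$ have the same regular orbital integrals, by \eqref{desc}. By the local Kuznetsov formula for $G_m$, they have the same image under every $J_{\tau^\vee}$. So \eqref{keyS} for $\Phi$ follows from \eqref{keyU} for $f$. The same Kuznetsov formula recovers the function $C\mapsto O([C,1],\Phi)$ on $w_mT_m$ from the numbers $J_{\tau^\vee}(1_l\Phi^\sharp)$. Central translates give the other regular orbital integrals.
\end{proof}

\end{document}
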